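\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Tv}{\mathbf{T}_{\nu}}
\newcommand{\Sv}{\mathbf{S}_{\nu}}
\newcommand{\Av}{\mathbf{A}_{\nu}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sr}{\sqrt{\rho}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\title[A direct construction of weak solutions to QNS]{A direct construction of finite energy weak solutions to the quantum Navier--Stokes equations with non-trivial far-field behavior}
\author{Claude}
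\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Antonelli, Hientzsch and Spirito: in dimensions $d=2,3$, the quantum Navier--Stokes equations with density tending to $1$ at infinity have a global weak solution for all finite energy data, vacuum included. The solution is the limit of one sequence of Galerkin approximations posed on $\R^d$. The convective term is handled by a logarithmic cut-off in the density. The proof uses neither the existence theory on the torus nor a renormalization in the velocity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the quantum Navier--Stokes equations (QNS)
\begin{equation}\label{eq:QNS}
\begin{cases}
\partial_t\rho+\dive(\rho u)=0,\\[2pt]
\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla p(\rho)=2\nu\dive(\rho\D u)+2\kappa^2\rho\nabla\Big(\dfrac{\Delta\sr}{\sr}\Big)
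\end{cases}
\end{equation}
on $(0,\infty)\times\R^d$, $d=2,3$, subject to
\begin{equation}\label{eq:far}
\rho\to1\qquad\text{as }|x|\to\infty.
\end{equation}
Here $\rho$ is the density, $u$ is the velocity and $\D u$ is its symmetric gradient. The constants $\nu,\kappa>0$ measure viscosity and capillarity, and $p(\rho)=a\rho^\gamma$ with $a>0$, $\gamma>1$. Condition \eqref{eq:far} is imposed through the finiteness of the energy
\begin{equation}\label{eq:E}
E=\int_{\R^d}\frac12\rho|u|^2+2\kappa^2|\nabla\sr|^2+F(\rho)\dd x,\qquad
F(\rho)=a\,\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1}.
\end{equation}

System \eqref{eq:QNS} is a Navier--Stokes--Korteweg model which can be derived from a collisional Wigner equation \cite{BM}. Its viscosity degenerates at vacuum. The Bresch--Desjardins (BD) entropy \cite{BD,BDL} gives compactness of the density, but neither it nor the energy gives more than an $L^1$ bound in space on $\rho u\otimes u$.

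On the torus, J\"ungel \cite{J} constructed solutions for test functions of the form $\rho\psi$, which do not see the vacuum. Solutions in the usual sense were obtained after adding a cold pressure \cite{GL} or drag forces \cite{VY1}. The unmodified system was solved in \cite{AS17,LZZ}, under restrictions on the parameters, by means of the Mellet--Vasseur estimate \cite{MV}. Lacroix-Violet and Vasseur \cite{LV} solved it in general: they renormalize the solutions of \cite{VY1} in the velocity and then remove the drag. Antonelli, Hientzsch and Spirito \cite{AHS} treated \eqref{eq:QNS}--\eqref{eq:far} by applying \cite{LV} on larger and larger tori, a strategy also used in \cite{CCH}. Drag forces and velocity renormalization remain the basis of recent constructions for related systems \cite{AS22,FLL,JP}. Global strong solutions are now known for large regular data without vacuum, under restrictions on the parameters \cite{HGL}.

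We prove the main theorem of \cite{AHS} without using any of these existence results. The proof rests on two observations.

The first is that, for $\kappa>0$, truncating the density is enough. Write the viscous and capillary forces together as $\dive(\sr\,\Sigma)$; the entropy bounds $\Sigma$ in $L^2$. Multiplying the momentum equation by $\phi=\phi(\rho)$ gives
\begin{multline*}
\partial_t(\phi\rho u)+\dive(\phi\rho u\otimes u)+\phi\nabla p-\dive(\phi\sr\,\Sigma)\\
=-\rho\phi'(\rho)\big((\sr\dive u)\sr u+2\Sigma\nabla\sr\big).
\end{multline*}
The last bracket is bounded in $L^1$. For a logarithmic cut-off, $\rho\phi'(\rho)$ is uniformly small, and hence so is the right-hand side. On the support of $\phi$ there is no vacuum, and there the convective term is compact.

The second observation is that this identity can be used directly on Galerkin approximations. Although $\phi(\rho)\psi$ is not in the Galerkin space, the entropy bounds it in $L^2_tH^2$. The error made by testing with it is therefore a negative power of the cut-off frequency. As a result there is only one sequence of approximations, and no lower bound on the density has to be carried through a limit.

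Several ingredients are borrowed. A Galerkin scheme for the effective velocity, which makes the continuity equation parabolic, is used in \cite{J}. The combination of energy and BD entropy in Lemma \ref{lem:entropy} is the $\kappa$-entropy of Bresch, Desjardins and Zatorska \cite{BDZ} with a capillary term; they also add a hyperviscosity to the effective velocity. Inequality \eqref{eq:Jungel} is a version of one in \cite{J,VY1}. Test functions depending on the density go back to \cite{BDL}. Cut-offs $\phi(\rho)$ appear in \cite{VY2,LV,AS22}, always together with a renormalization of the velocity. To our knowledge, the two observations above have not been used before.

Section \ref{sec:def} contains the definition of solution and the theorem. The approximations are built in Section \ref{sec:approx}, and we pass to the limit in their truncated formulation in Section \ref{sec:conv}. The truncation is removed in Section \ref{sec:proof}.

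\section{Definition and main result}\label{sec:def}

We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\dive M)_i=\sum_j\partial_jM_{ij}$, and $\A u=\nabla u-\D u$. The symbols $\int$ and $\iint$ denote integrals over $\R^d$ and over $(0,\infty)\times\R^d$, and $\|\cdot\|_q$ is the norm of $L^q(\R^d)$. For an arbitrary finite $T$ we set $L^q_tY=L^q(0,T;Y)$ and $L^q_{t,x}=L^q_tL^q$. For functions of $(t,x)$, $L^q_\loc$ refers to the sets $(0,T)\times K$ with $K$ compact. Initial data have \emph{finite energy} if $\rho^0\ge0$ and the integral \eqref{eq:E} is finite.

\begin{definition}\label{def:FEWS}
A pair $(\rho,u)$ with $\rho\ge0$ is a global finite energy weak solution of \eqref{eq:QNS}--\eqref{eq:far} with data $(\rho^0,u^0)$ if the following hold.
\begin{enumerate}[(i)]
\item The functions $\sr$, $\sr u$, $\nabla\sr$, $\nabla^2\sr$, $\nabla\rho^{\gamma/2}$ belong to $L^2_\loc$, and $\nabla\rho^{1/4}\in L^4_\loc$.
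\item For all $\varphi\in C_c^\infty([0,\infty)\times\R^d)$,
\[
\int\rho^0\varphi(0)+\iint\rho\,\partial_t\varphi+\rho u\cdot\nabla\varphi=0.
\]
\item For all $\psi\in C_c^\infty([0,\infty)\times\R^d;\R^d)$,
\begin{align*}
&\int\rho^0u^0\cdot\psi(0)+\iint\rho u\cdot\partial_t\psi+(\sr u\otimes\sr u):\nabla\psi+p(\rho)\dive\psi\\
&+\nu\iint\rho u\cdot(\Delta\psi+\nabla\dive\psi)+2(\sr u\otimes\nabla\sr+\nabla\sr\otimes\sr u):\nabla\psi\\
&+\kappa^2\iint2\sr\,\nabla\sr\cdot\nabla\dive\psi+4(\nabla\sr\otimes\nabla\sr):\nabla\psi=0.
\end{align*}
\item There is a tensor $\Tv\in L^2_{t,x}$, with symmetric part $\Sv$ and antisymmetric part $\Av$, such that
\begin{equation}\label{eq:T}
\sqrt{\nu\rho}\,\Tv=\nu\nabla(\rho u)-2\nu\sr u\otimes\nabla\sr
\end{equation}
in distributions and, for a.e.\ $t>0$,
\begin{equation}\label{eq:EI}
E(t)+2\int_0^t\!\!\int|\Sv|^2\le CE(0).
\end{equation}
\item With $B=\int\frac12\rho|u|^2+(2\kappa^2+4\nu^2)|\nabla\sr|^2+F(\rho)$, for a.e.\ $t>0$,
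\begin{equation}\label{eq:BD}
B(t)+\int_0^t\!\!\int\frac12|\Av|^2+\nu\kappa^2\big(|\nabla^2\sr|^2+|\nabla\rho^{1/4}|^4\big)+\nu|\nabla\rho^{\gamma/2}|^2\le CB(0).
\end{equation}
\end{enumerate}
Here $E(0)$ and $B(0)$ are evaluated on the data.
\end{definition}

This is \cite[Definition 2.1]{AHS} for the whole space. The signs in (iii) are those obtained from \eqref{eq:QNS} by integration by parts; some are misprinted in the preprint of \cite{AHS}. The factor $a$ covers both normalizations of the pressure used there, $a=1$ and $a=1/\gamma$. The constants in \eqref{eq:EI} and \eqref{eq:BD} are left unspecified in \cite{AHS}.

\begin{theorem}\label{thm:main}
Let $d=2,3$, $\gamma>1$ and $\nu,\kappa>0$. For all data $(\rho^0,u^0)$ of finite energy, \eqref{eq:QNS}--\eqref{eq:far} has a global finite energy weak solution. The constants in \eqref{eq:EI} and \eqref{eq:BD} depend only on $a,\gamma,\nu,\kappa$.
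\end{theorem}

The constant in \eqref{eq:EI} can be taken arbitrarily close to $1$; see Remark \ref{rem:const}. The separate statements of \cite{AHS} for $\kappa=0$ and for vanishing far field are not treated here.

\subsection{Truncation functions}
Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi(0)=1$. For $\delta>0$ put
\[
\phi_\delta(s)=\chi(\delta\log s),\qquad\phi_\delta(0)=0,\qquad p_\delta(s)=\int_0^s\phi_\delta(r)p'(r)\dd r.
\]
Then $\phi_\delta\in C_c^\infty((0,\infty))$, the function $p_\delta$ is bounded, and
\begin{equation}\label{eq:phi}
|s\phi_\delta'(s)|\le\delta\|\chi'\|_\infty,\qquad0\le\phi_\delta\le1,\qquad0\le p_\delta\le p.
\end{equation}
As $\delta\to0$, $\phi_\delta(s)\to1$ for $s>0$ and $p_\delta(s)\to p(s)$ for $s\geq 0$.

\section{Approximate solutions}\label{sec:approx}

Fix $\alpha\in(0,\nu]$; the choice $\alpha=\nu$ suffices for Theorem \ref{thm:main}. For a positive density we set
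\[
v=\nabla\log\rho,\qquad w=u+\alpha v.
\]
Let $P_N$ be the Fourier projection onto $\{|\xi|\le N\}$, and let $X_N=P_NL^2(\R^d;\R^d)$. All Sobolev norms are equivalent on $X_N$. We normalize $\|h\|_{H^2}=\|(1-\Delta)h\|_2$.

\subsection{Construction of the initial data}
Comparing both sides near $s=1$ and at infinity, we find
\begin{equation}\label{eq:F}
C^{-1}F(s^2)\le|s-1|^2+|s-1|^{2\gamma}\le CF(s^2),\qquad s\ge0.
\end{equation}
Thus finite energy means that $\sr-1\in H^1\cap L^{2\gamma}$ and $\sr u\in L^2$.

\begin{lemma}\label{lem:data}
For $0<\eps\le1$ there are $N=N(\eps)\ge\eps^{-6}$ and data $(\rho^0_\eps,u^0_\eps)$ with $\log\rho^0_\eps\in H^5$ and $u^0_\eps+\alpha\nabla\log\rho^0_\eps\in X_N$ such that, as $\eps\to0$,
\[
\big\|\sqrt{\rho^0_\eps}-\sqrt{\rho^0}\big\|_{H^1}+\big\|\sqrt{\rho^0_\eps}u^0_\eps-\sqrt{\rho^0}u^0\big\|_2\to0,\qquad\int F(\rho^0_\eps)\to\int F(\rho^0).
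\]
\end{lemma}

\begin{proof}
Let $s_\eps=e^{\eps\Delta}\sqrt{\rho^0}$ and $\rho^0_\eps=s_\eps^2$. Then $s_\eps$ is positive and $s_\eps-1\in H^5$. Hence $\inf s_\eps>0$ and $\log\rho^0_\eps\in H^5$. Moreover $s_\eps-1\to\sqrt{\rho^0}-1$ in $H^1\cap L^{2\gamma}$, which gives the convergence of $\int F(\rho^0_\eps)$ by \eqref{eq:F}. Define $u^0_\eps$ by
\[
u^0_\eps+\alpha\nabla\log\rho^0_\eps=P_N\big(s_\eps^{-1}\sqrt{\rho^0}u^0+\alpha\nabla\log\rho^0_\eps\big),
\]
with $N\ge\eps^{-6}$ so large that $\|s_\eps u^0_\eps-\sqrt{\rho^0}u^0\|_2\le\eps$.
\end{proof}

\subsection{The entropy identity}
Call $(\rho,u)$ \emph{regular} on a time interval $I$ if it solves the continuity equation and
\[
\log\rho\in C(I;H^5)\cap C^1(I;H^3),\qquad u\in C(I;H^4)\cap C^1(I;H^2).
\]
This regularity justifies all the computations below. Since $2\rho\nabla(\Delta\sr/\sr)=\dive(\rho\nabla v)$, the residual of such a pair in the momentum equation is
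\begin{equation}\label{eq:f}
\begin{gathered}
f=\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla p-\dive(\sr\,\Sigma),\\
\text{where}\quad\Sigma=\sr\,(2\nu\D u+\kappa^2\nabla v).
\end{gathered}
\end{equation}
Let $D_t=\partial_t+u\cdot\nabla$. The gradient of $D_t\log\rho=-\dive u$, together with \eqref{eq:f}, gives
\begin{equation}\label{eq:Dt}
\rho D_tv=-\dive(\rho\nabla u^{T}),\qquad\rho D_tu=f-\nabla p+\dive(\sr\,\Sigma).
\end{equation}

\begin{lemma}\label{lem:entropy}
A regular pair satisfies $\frac{\mathrm d}{\mathrm dt}\mathcal H+\mathcal D=\int f\cdot w$, where
\begin{align*}
\mathcal H&=\int\frac12\rho|w|^2+\frac12\big(\kappa^2+\alpha(2\nu-\alpha)\big)\rho|v|^2+F(\rho),\\
\mathcal D&=\int(2\nu-\alpha)\rho|\D u|^2+\alpha\rho|\A u|^2+\alpha\kappa^2\rho|\nabla v|^2+\frac{4a\alpha}{\gamma}|\nabla\rho^{\gamma/2}|^2.
\end{align*}
Moreover,
\begin{equation}\label{eq:Jungel}
\int|\nabla^2\sr|^2+\rho|v|^4\le C\int\rho|\nabla v|^2.
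\end{equation}
\end{lemma}

\begin{proof}
Put $b=\kappa^2+2\alpha\nu$, so that $\mathcal H=\int\frac12\rho|u|^2+\alpha\rho u\cdot v+\frac b2\rho|v|^2+F(\rho)$. The continuity equation gives $\frac{\mathrm d}{\mathrm dt}\int F(\rho)=\int\nabla p\cdot u$. By \eqref{eq:Dt},
\begin{align*}
\frac{\mathrm d\mathcal H}{\mathrm dt}&=\int\rho D_tu\cdot(u+\alpha v)+\rho D_tv\cdot(\alpha u+bv)+\nabla p\cdot u\\
&=\int f\cdot w-\alpha\nabla p\cdot v-\rho(2\nu\D u+\kappa^2\nabla v):(\nabla u+\alpha\nabla v)\\
&\qquad+\int\rho\nabla u^T:(\alpha\nabla u+b\nabla v).
\end{align*}
As $\nabla v$ is symmetric, the terms in $\D u:\nabla v$ cancel. The identity follows from $\nabla u^T:\nabla u=|\D u|^2-|\A u|^2$ and $\nabla p\cdot v=\frac{4a}{\gamma}|\nabla\rho^{\gamma/2}|^2$.

Since $\rho v=\nabla\rho$, an integration by parts yields
\[
\int\rho|v|^4=-\int\rho\dive(|v|^2v)\le4\,\big\|\sr|v|^2\big\|_2\,\|\sr\nabla v\|_2.
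\]
This proves \eqref{eq:Jungel}, because $\nabla^2\sr=\frac12\sr\nabla v+\frac14\sr\,v\otimes v$.
\end{proof}

\subsection{Existence of approximate solutions}
We look for a regular pair such that
\begin{equation}\label{eq:scheme}
w(t)\in X_N,\qquad P_Nf=-\eps^2(1-\Delta)^2w.
\end{equation}
For such a pair $\int f\cdot w=-\eps^2\|w\|_{H^2}^2$, and Lemma \ref{lem:entropy} becomes
\begin{equation}\label{eq:H}
\mathcal H(t)+\int_0^t\big(\mathcal D+\eps^2\|w\|_{H^2}^2\big)\dd s=\mathcal H(0).
\end{equation}

\begin{lemma}\label{lem:exist}
Problem \eqref{eq:scheme}, with $N$ and the data of Lemma \ref{lem:data}, has a regular solution $(\rho_\eps,u_\eps)$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\eps$. We take $\ell=\log\rho$ and $w$ as unknowns, so that $u=w-\alpha\nabla\ell$. By \eqref{eq:Dt} we have $f=\rho\,\partial_tw+G$, where
\[
G=\rho u\cdot\nabla w+\nabla p+\dive(\alpha\rho\nabla u^T-\sr\,\Sigma).
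\]
The continuity equation and \eqref{eq:scheme} therefore read
\begin{equation}\label{eq:lw}
\begin{aligned}
\partial_t\ell-\alpha\Delta\ell&=-u\cdot\nabla\ell-\dive w,\\
\partial_tw&=-M_\ell^{-1}\big(P_NG+\eps^2(1-\Delta)^2w\big).
\end{aligned}
\end{equation}
Here $M_\ell h=P_N(e^\ell h)$ is a self-adjoint operator on $X_N$, and it is invertible because $M_\ell\ge e^{-\|\ell\|_\infty}$. The term $G$ involves at most three derivatives of $\ell$, and $H^k$ is an algebra for $k\ge2$. Hence the right-hand side of \eqref{eq:lw} maps $H^5\times X_N$ into $H^4\times X_N$ and is Lipschitz on bounded sets. Since $\|e^{\alpha t\Delta}\|_{H^4\to H^5}\le C(1+t^{-1/2})$, the contraction principle applied to Duhamel's formula gives a maximal solution in $C([0,T^*);H^5\times X_N)$, whose norm is unbounded if $T^*<\infty$. By \eqref{eq:lw}, the pair $(\rho,u)$ is regular.

Suppose that $T^*<\infty$. By \eqref{eq:H} and the equivalence of norms on $X_N$, we have $w\in L^2(0,T^*;H^5)$. The maximum principle for the first equation in \eqref{eq:lw} gives
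\[
\|\ell(t)\|_\infty\le\|\ell(0)\|_\infty+\int_0^{T^*}\|\dive w\|_\infty\dd s<\infty.
\]
So $\rho$ is bounded away from zero, and \eqref{eq:H} bounds $\|w(t)\|_2$. Finally, the $H^5$ energy estimate for the heat equation $\partial_t\rho-\alpha\Delta\rho=-\dive(\rho w)$ gives
\[
\|\rho(t)-1\|_{H^5}^2\le C+C\int_0^t\|w\|_{H^5}^2\big(1+\|\rho-1\|_{H^5}^2\big)\dd s.
\]
By Gronwall's lemma $\rho-1$ is bounded in $H^5$, and then so is $\ell$. This contradicts $T^*<\infty$.
\end{proof}

\section{Truncated formulation and convergence}\label{sec:conv}

For a triple $(\rho,u,\Sigma)$ with data $(\rho^0,u^0)$, and for $\psi$ as in Definition \ref{def:FEWS}, put
\begin{align*}
\mathcal M_\delta(\psi)={}&\int\phi_\delta(\rho^0)\rho^0u^0\cdot\psi(0)+\iint p_\delta(\rho)\dive\psi\\
&+\iint\phi_\delta(\rho)\big(\rho u\cdot\partial_t\psi+(\rho u\otimes u-\sr\,\Sigma):\nabla\psi\big).
\end{align*}
This section is devoted to the following statement.

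\begin{theorem}\label{thm:trunc}
There are a pair $(\rho,u)$ satisfying (i), (ii), (iv), (v) of Definition \ref{def:FEWS} and a tensor $\Sigma\in L^2_{t,x}$ such that
\begin{equation}\label{eq:Sigma}
\sr\,\Sigma=2\sqrt{\nu\rho}\,\Sv+\kappa^2\big(\nabla^2\rho-4\nabla\sr\otimes\nabla\sr\big)
\end{equation}
in distributions, and $|\mathcal M_\delta(\psi)|\le C_\psi\delta$ for every $\psi$ and every $\delta>0$.
\end{theorem}

We first collect the uniform bounds, then estimate the Galerkin error, and then prove compactness. From now on constants are independent of $\eps$, and we omit the index $\eps$ when no limit is being taken.

\begin{lemma}\label{lem:bounds}
The pair $(\rho_\eps,u_\eps)$, with $\Tv=\sqrt{\nu\rho_\eps}\,\nabla u_\eps$, satisfies \eqref{eq:EI} and \eqref{eq:BD} for all $t$, with constants depending only on $a,\gamma,\nu,\kappa,\alpha$. The following bounds are uniform in $\eps$:
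\begin{equation}\label{eq:bounds}
\begin{gathered}
\sr u,\ \sr v\in L^\infty_tL^2,\qquad\sr-1\in L^\infty_tH^1\cap L^2_tH^2,\qquad\eps w\in L^2_tH^2,\\
\sr\nabla u,\ \ \sr\nabla v,\ \ \sr|v|^2,\ \ \Sigma,\ \ \nabla\rho^{\gamma/2}\in L^2_{t,x}.
\end{gathered}
\end{equation}
Furthermore, at every time and for every function $h$,
\begin{equation}\label{eq:mult}
\|\sr\,h\|_2\le C(\|h\|_2+\|h\|_3),\qquad\|\rho^{\gamma/2}h\|_2\le C(\|h\|_2+\|h\|_\infty).
\end{equation}
\end{lemma}

\begin{proof}
In each of $\mathcal H$, $E$ and $B$, the integrand is $F(\rho)$ plus $\rho$ times a positive definite quadratic form in $(u,v)$. These three quantities are therefore comparable. By \eqref{eq:Jungel} and $|\nabla\rho^{1/4}|^4=\rho|v|^4/256$, the dissipation $\mathcal D$ controls all the dissipative terms in \eqref{eq:EI} and \eqref{eq:BD}. So both inequalities, as well as \eqref{eq:bounds}, follow from \eqref{eq:H}, \eqref{eq:F} and Lemma \ref{lem:data}. For \eqref{eq:mult}, use $\|\sr-1\|_6\le C$ and $\rho^\gamma\le C(1+F(\rho))$.
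\end{proof}

\begin{lemma}\label{lem:error}
For $\phi\in C_c^\infty((0,\infty))$ and $\psi\in C_c^\infty([0,T)\times\R^d;\R^d)$,
\[
\Big|\iint f_\eps\cdot\phi(\rho_\eps)\psi\Big|\le C_{\phi,\psi}\,\eps.
\]
\end{lemma}

\begin{proof}
Let $U=\sr\,(|\nabla u|+|\nabla v|+|u|^2+|v|^2)$. Since
\[
\sr|u|^2\le2\|w\|_\infty\sr|w|+2\alpha^2\sr|v|^2
\]
and $H^2\subset L^\infty$, the bounds \eqref{eq:bounds} give $\|U\|_{L^2_{t,x}}\le C/\eps$. By the chain rule and $\partial_t\rho=-\rho(\dive u+u\cdot v)$,
\[
|\nabla\phi(\rho)|\le C\sr|v|,\qquad|\nabla^2\phi(\rho)|\le C\sr(|\nabla v|+|v|^2),\qquad|\partial_t\phi(\rho)|\le CU.
\]
Hence $\Psi=\phi(\rho)\psi$ satisfies
\begin{equation}\label{eq:Psi}
\|\Psi(0)\|_{H^1}+\|\Psi\|_{L^2_tH^2}+\eps\|\partial_t\Psi\|_{L^2_{t,x}}\le C.
\end{equation}
The low frequencies of $\Psi$ are handled by \eqref{eq:scheme}:
\[
\Big|\iint f\cdot P_N\Psi\Big|\le\eps^2\|w\|_{L^2_tH^2}\|\Psi\|_{L^2_tH^2}\le C\eps.
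\]

Let $Q=I-P_N$. We have $\|Qh\|_2\le N^{-1}\|\nabla h\|_2$ and $\|Qh\|_6\le C\|\nabla h\|_2$, and so $\|Qh\|_3\le CN^{-1/2}\|\nabla h\|_2$. Also $\|Qh\|_\infty\le CN^{-1/2}\|h\|_{H^2}$, because $\int_{|\xi|>N}|\xi|^{-4}\dd\xi\le C/N$. Thus \eqref{eq:mult} gives
\begin{equation}\label{eq:Q}
\|\sr\,Qh\|_2\le CN^{-1/2}\|\nabla h\|_2,\qquad\|\rho^{\gamma/2}Qh\|_2\le CN^{-1/2}\|h\|_{H^2}.
\end{equation}
Put $g=\nabla(-\Delta)^{-1}Q\partial_t\Psi$. Then $Q\partial_t\Psi=-\dive g$, $g=Qg$ and $\|\nabla g\|_2\le\|\partial_t\Psi\|_2$. Integrating by parts in \eqref{eq:f}, and using $\nabla p=2a\rho^{\gamma/2}\nabla\rho^{\gamma/2}$, we get
\begin{align*}
\iint f\cdot Q\Psi={}&-\int(\rho u)(0)\cdot Q\Psi(0)-\iint\nabla(\rho u):Qg\\
&+\iint(\sr\,\Sigma-\rho u\otimes u):Q\nabla\Psi+2a\iint\nabla\rho^{\gamma/2}\cdot\rho^{\gamma/2}Q\Psi.
\end{align*}
Both $|\nabla(\rho u)|$ and $|\sr\,\Sigma-\rho u\otimes u|$ are at most $C\sr\,U$. By \eqref{eq:Q}, \eqref{eq:Psi} and \eqref{eq:bounds}, the four terms are bounded by $CN^{-1/2}$ times $1$, $\eps^{-2}$, $\eps^{-1}$ and $1$, respectively. As $N\ge\eps^{-6}$, their sum is at most $C\eps$.
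\end{proof}

\begin{lemma}\label{lem:conv}
There is a pair $(\rho,u)$, with $\sr u\in L^\infty_tL^2$, such that along a sequence $\eps\to0$:
\begin{enumerate}
\item $\sqrt{\rho_\eps}\to\sr$ and $\nabla\sqrt{\rho_\eps}\to\nabla\sr$ in $L^2_\loc$ and a.e.;
\item $\rho_\eps u_\eps\to\rho u$ in $L^1_\loc$ and a.e.;
\item $\sqrt{\rho_\eps}u_\eps\otimes\nabla\sqrt{\rho_\eps}\to\sr u\otimes\nabla\sr$ weakly in $L^1_\loc$;
\item $\theta(\rho_\eps)u_\eps\to\theta(\rho)u$ in $L^2_\loc$ for every $\theta\in C_c^\infty((0,\infty))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We extract subsequences freely, diagonally in $T$ and in compact sets $K$.

(1) Let $m_\eps=\rho_\eps u_\eps$. By \eqref{eq:bounds}, the functions $\rho_\eps$, $\nabla\rho_\eps$ and $\nabla m_\eps$ are bounded in $L^1_\loc$, and hence so is $\partial_t\rho_\eps=-\dive m_\eps$. Rellich's theorem gives $\rho_\eps\to\rho$ in $L^1_\loc$, so $\sqrt{\rho_\eps}\to\sr$ in $L^2_\loc$. The gradients converge by interpolation with the $L^2_tH^2$ bound.

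(2) Let $\zeta\in X_M$ with $M$ fixed. Once $N\ge M$, \eqref{eq:scheme} gives
\[
\frac{\mathrm d}{\mathrm dt}\int m\cdot\zeta=\int(\rho u\otimes u-\sr\,\Sigma):\nabla\zeta-\nabla p\cdot\zeta-\eps^2w\cdot(1-\Delta)^2\zeta,
\]
which is bounded in $L^2(0,T)$ by \eqref{eq:bounds} and \eqref{eq:mult}. Such $\zeta$ are dense in $H^1$, and $m_\eps$ is bounded in $L^\infty_tH^{-1}$ by \eqref{eq:mult}. By the Arzel\`a--Ascoli theorem, $m_\eps(t)$ converges weakly in $H^{-1}$ for every $t$. If $\eta_r$ is a mollifier in $x$ at scale $r\le1$, it follows that $\eta_r*m_\eps$ converges pointwise and boundedly. On the other hand, the bound on $\nabla m_\eps$ gives
\[
\|m_\eps-\eta_r*m_\eps\|_{L^1((0,T)\times K)}\le Cr.
\]
Hence $m_\eps$ is Cauchy in $L^1_\loc$. Its limit is $\sr\Lambda$, where $\Lambda$ is the weak-$*$ limit of $\sqrt{\rho_\eps}u_\eps$ in $L^\infty_tL^2$. We define $u=\Lambda/\sr$ on $\{\rho>0\}$ and $u=0$ elsewhere.

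(3) By (1), the weak limit is $\Lambda\otimes\nabla\sr$. This equals $\sr u\otimes\nabla\sr$, since $\nabla\sr=0$ a.e.\ on $\{\rho=0\}$.

(4) The function $s\mapsto\theta(s)/s$ is continuous on $[0,\infty)$, so $z_\eps=\theta(\rho_\eps)u_\eps$ converges a.e.\ to $\theta(\rho)u$ by (1) and (2). Moreover,
\[
|z|\le C\sr|u|,\qquad|\nabla z|\le C\big(\sr|\nabla u|+\sr|u|\,|\nabla\sr|\big).
\]
Since $\nabla\sqrt{\rho_\eps}$ is bounded in $L^2_tL^6$, the sequence $z_\eps$ is bounded in $L^\infty_tL^2$ and in $L^2_tW^{1,3/2}_\loc\subset L^2_tL^3_\loc$. By H\"older's inequality,
\[
\int_K|z|^{8/3}\le\|z\|_{L^3(K)}^2\|z\|_2^{2/3},
\]
so $z_\eps$ is bounded in $L^{8/3}_\loc$. Vitali's theorem gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
Take $(\rho,u)$ from Lemma \ref{lem:conv}, and let $\Tv$ and $\Sigma$ be weak limits in $L^2_{t,x}$ of $\sqrt{\nu\rho_\eps}\,\nabla u_\eps$ and $\Sigma_\eps$. The approximations satisfy (ii), \eqref{eq:T} and \eqref{eq:Sigma}. These identities pass to the limit by Lemma \ref{lem:data} and Lemma \ref{lem:conv}(1)--(3).

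For $\beta=\frac14,\frac12,\frac\gamma2$, the powers $\rho_\eps^\beta$ converge a.e.\ and are bounded in $L^2_\loc$, so they converge to $\rho^\beta$ in $L^1_\loc$. This identifies the weak limits of the derivatives appearing in \eqref{eq:BD}. We now pass to the limit in \eqref{eq:EI} and \eqref{eq:BD}. We use Fatou's lemma for $E(t)$ and $B(t)$ at a.e.\ $t$, weak lower semicontinuity for the dissipative terms, and Lemma \ref{lem:data} for the right-hand sides. This proves (i), (iv) and (v).

Fix $\delta$ and $\psi$, write $\phi=\phi_\delta$, and let $\mathcal M^\eps_\delta(\psi)$ be the functional $\mathcal M_\delta(\psi)$ evaluated on the approximations. For $\Psi=\phi(\rho_\eps)\psi$ we have, omitting $\eps$,
\[
D_t\Psi=\phi(\rho)D_t\psi-\rho\phi'(\rho)(\dive u)\psi,\qquad\nabla\Psi=\phi(\rho)\nabla\psi+\rho\phi'(\rho)\,\psi\otimes v,
\]
and $\phi(\rho)\nabla p=\nabla p_\delta(\rho)$. Multiplying \eqref{eq:f} by $\Psi$ and integrating by parts gives
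\[
\mathcal M^\eps_\delta(\psi)=\iint\rho\phi'(\rho)\,\psi\cdot\big((\sr\dive u)\sr u+\Sigma\sr v\big)-\iint f\cdot\Psi.
\]
By \eqref{eq:phi}, \eqref{eq:bounds} and Lemma \ref{lem:error},
\[
|\mathcal M^\eps_\delta(\psi)|\le C_\psi\delta+C_{\delta,\psi}\,\eps.
\]
It remains to check that $\mathcal M^\eps_\delta(\psi)\to\mathcal M_\delta(\psi)$ as $\eps\to0$. The initial term converges by Lemma \ref{lem:data}. The functions $p_\delta(\rho_\eps)$ and $\phi(\rho_\eps)\sqrt{\rho_\eps}$ converge a.e.\ and boundedly, which settles the terms with the pressure and with $\Sigma$. For the other two terms, choose $\theta\in C_c^\infty((0,\infty))$ equal to $1$ on the support of $\phi$. Then
\[
\phi(\rho_\eps)\rho_\eps u_\eps\otimes u_\eps=\big(\phi(\rho_\eps)\rho_\eps u_\eps\big)\otimes\big(\theta(\rho_\eps)u_\eps\big),
\]
and both factors converge in $L^2_\loc$ by Lemma \ref{lem:conv}(4).
\end{proof}

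\section{Proof of the main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\alpha=\nu$, and let $(\rho,u)$ and $\Sigma$ be given by Theorem \ref{thm:trunc}. Only (iii) remains to be proved. The functions $\rho u$, $\rho u\otimes u$, $\sr\,\Sigma$ and $p(\rho)$ belong to $L^1_\loc$ and vanish where $\rho=0$. Likewise $\rho^0u^0$ is locally integrable and vanishes where $\rho^0=0$. Letting $\delta\to0$ in $|\mathcal M_\delta(\psi)|\le C_\psi\delta$, we obtain by dominated convergence
\[
\int\rho^0u^0\cdot\psi(0)+\iint\rho u\cdot\partial_t\psi+(\rho u\otimes u-\sr\,\Sigma):\nabla\psi+p(\rho)\dive\psi=0.
\]
By \eqref{eq:Sigma} and \eqref{eq:T},
\begin{align*}
\sr\,\Sigma={}&2\nu\D(\rho u)-2\nu\big(\sr u\otimes\nabla\sr+\nabla\sr\otimes\sr u\big)\\
&+\kappa^2\big(\nabla^2\rho-4\nabla\sr\otimes\nabla\sr\big).
\end{align*}
Inserting this and integrating by parts in $x$ gives (iii). Finally, $\sr-1\in L^2_tH^2$, so \eqref{eq:far} holds in the pointwise sense for a.e.\ $t$.
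\end{proof}

\begin{remark}\label{rem:const}
The proof works for every $\alpha\in(0,\nu]$. For a regular pair,
\[
|\mathcal H-E|=\alpha\Big|\int\rho\,(u\cdot v+\nu|v|^2)\Big|\le\alpha\Big(\frac1\kappa+\frac{2\nu}{\kappa^2}\Big)E,\qquad\mathcal D\ge\Big(2-\frac\alpha\nu\Big)\int|\Sv|^2.
\]
In view of \eqref{eq:H}, a small $\alpha$ therefore gives a solution for which the constant in \eqref{eq:EI} is as close to $1$ as we wish. The price is a larger constant in \eqref{eq:BD}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHS} P. Antonelli, L.E. Hientzsch, S. Spirito, \emph{Global existence of finite energy weak solutions to the quantum Navier--Stokes equations with non-trivial far-field behavior}, J. Differential Equations {\bf 290} (2021), 147--177; preprint arXiv:2001.01652.

\bibitem{AS17} P. Antonelli, S. Spirito, \emph{Global existence of finite energy weak solutions of quantum Navier--Stokes equations}, Arch. Ration. Mech. Anal. {\bf 225} (2017), 1161--1199.

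\bibitem{AS22} P. Antonelli, S. Spirito, \emph{Global existence of weak solutions to the Navier--Stokes--Korteweg equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 39} (2022), 171--200.

\bibitem{BD} D. Bresch, B. Desjardins, \emph{Quelques mod\`eles diffusifs capillaires de type Korteweg}, C. R. M\'ecanique {\bf 332} (2004), 881--886.

\bibitem{BDL} D. Bresch, B. Desjardins, C.-K. Lin, \emph{On some compressible fluid models: Korteweg, lubrication, and shallow water systems}, Comm. Partial Differential Equations {\bf 28} (2003), 843--868.

\bibitem{BDZ} D. Bresch, B. Desjardins, E. Zatorska, \emph{Two-velocity hydrodynamics in fluid mechanics: Part II. Existence of global $\kappa$-entropy solutions to compressible Navier--Stokes systems with degenerate viscosities}, J. Math. Pures Appl. {\bf 104} (2015), 801--836.

\bibitem{BM} S. Brull, F. M\'ehats, \emph{Derivation of viscous correction terms for the isothermal quantum Euler model}, Z. Angew. Math. Mech. {\bf 90} (2010), 219--230.

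\bibitem{CCH} R. Carles, K. Carrapatoso, M. Hillairet, \emph{Global weak solutions for quantum isothermal fluids}, Ann. Inst. Fourier {\bf 72} (2022); arXiv:1905.00732.

\bibitem{FLL} J. Faupin, I. Lacroix-Violet, J. Lequeurre, \emph{Global weak solutions to the quantum Navier--Stokes system in the whole space with a confining external potential}, preprint arXiv:2509.19014 (2025).

\bibitem{GL} M. Gisclon, I. Lacroix-Violet, \emph{About the barotropic compressible quantum Navier--Stokes equations}, Nonlinear Anal. {\bf 128} (2015), 106--121.

\bibitem{HGL} X. Huang, Y. Gu, M. Lei, \emph{Global strong solutions with large initial data for the Cauchy problem of the multi-dimensional compressible Navier--Stokes--Korteweg system}, preprint arXiv:2602.10700 (2026).

\bibitem{J} A. J\"ungel, \emph{Global weak solutions to compressible Navier--Stokes equations for quantum fluids}, SIAM J. Math. Anal. {\bf 42} (2010), 1025--1045.

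\bibitem{JP} A. J\"ungel, F. Philipp, \emph{Global existence analysis for a class of compressible Navier--Stokes--Korteweg equations}, preprint arXiv:2608.14044 (2026).

\bibitem{LV} I. Lacroix-Violet, A. Vasseur, \emph{Global weak solutions to the compressible quantum Navier--Stokes equation and its semi-classical limit}, J. Math. Pures Appl. {\bf 114} (2018), 191--210.

\bibitem{LZZ} B. L\"u, R. Zhang, X. Zhong, \emph{Global existence of weak solutions to the compressible quantum Navier--Stokes equations with degenerate viscosity}, J. Math. Phys. {\bf 60} (2019); arXiv:1906.03971.

\bibitem{MV} A. Mellet, A. Vasseur, \emph{On the barotropic compressible Navier--Stokes equations}, Comm. Partial Differential Equations {\bf 32} (2007), 431--452.

\bibitem{VY1} A. Vasseur, C. Yu, \emph{Global weak solutions to the compressible quantum Navier--Stokes equations with damping}, SIAM J. Math. Anal. {\bf 48} (2016), 1489--1511.

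\bibitem{VY2} A. Vasseur, C. Yu, \emph{Existence of global weak solutions for 3D degenerate compressible Navier--Stokes equations}, Invent. Math. {\bf 206} (2016), 935--974.

\end{thebibliography}

\end{document}
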